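\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\L}{\Lambda}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{{\rm poly}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript\\
\end{flushright}
\vspace{1.5cm}
\begin{center}
{\bf \large LARGE ORDERS OF THE MASSLESS WESS-ZUMINO MODEL\\[2mm]
IN THE HARD-SOFT SCHEME}\\
\vspace{3cm}
{\bf ABSTRACT}
\end{center}
\begin{quote}
We show that the propagator of the massless Wess-Zumino model, renormalized
in the hard-soft Wilsonian scheme, has a factorially divergent expansion in
$g^2/16\pi^2$. On any interval of momenta its Borel transform has radius of
convergence exactly $2/3$. All the supergraphs are included.

We prove that the Borel transform of the hard-soft beta function converges in
the same disc. For the beta function of the momentum subtraction scheme with
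$\beta=3g\gamma$ the radius is exactly $2/3$.

The proofs start from a closed form of the $D$-algebra as a non-negative
quaternionic determinant.
\end{quote}
\end{titlepage}
\section*{}

Renormalized perturbation series in four dimensions are expected to diverge
factorially, because of instantons \cite{Lip} and of renormalons \cite{tH}.

In $g\phi^4$ there are rigorous upper bounds. The Borel transform exists
locally \cite{CR}, the renormalon-free part of the series obeys the Lipatov
bound \cite{MNRS}, and the Borel transform converges in the expected disc
\cite{DFR}. Lower bounds are harder, since the subtractions produce terms of
both signs; see the discussion in \cite{Kop}. In a supersymmetric theory one
must also face the cancellations between bosons and fermions.

Pernici, Raciti and Riva \cite{PRR} renormalized the massless Wess-Zumino model
\cite{WZ} in a hard-soft (HS) scheme \cite{LM}, subtracting at zero momentum at
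a Wilsonian scale $\L_R$. They showed that the non-renormalization theorem
\cite{GSR} and the relation $\beta=3g\gamma$ hold in this scheme, and they
evaluated $\beta$ at two loops. Proofs of the non-renormalization theorem by
flow equations were given later in \cite{Ros}.

In the minimal and in the momentum subtraction (MOM) schemes the beta function
is known at three loops from \cite{AG}, and at five loops from \cite{Gra}.

The large orders of this model have been studied keeping in the Schwinger-Dyson
equation only the one-loop skeleton \cite{BS,BC}, or a few skeletons
\cite{BS2}. In these truncations the nearest Borel singularities are found at
$\pm2/3$, in the normalization used below. The complete equation contains
factorially many skeletons. In \cite{KY} the growth of the solutions of such
equations is bounded in terms of the growth of the skeletons, which is taken as
an input.

In this letter we treat the complete model, and we determine the exact rate of
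factorial growth of the propagator in the HS scheme. The same rate bounds the HS
beta function and is attained by the MOM beta function. To our knowledge neither
the divergence nor the sharp upper bound had been proved for this model.

For the upper bounds we follow the division of the problem made in
\cite{MNRS,DFR}: first a Lipatov bound on the skeletons, then a resummation of
the logarithms. For the lower bound we show that, because the $D$-algebra is
positive, the Schwinger-Dyson equation preserves the positivity of a suitable
Borel transform. The infrared renormalon of the one-loop skeleton then cannot be
cancelled.

\section*{}

Consider the Euclidean model with superpotential $g\Phi^3/3!$, and put
\begin{equation}
a=\frac{g^2}{16\pi^2}~,\qquad x=-a~,\qquad \L_R=1~,\qquad L=\ln p^2 .
\end{equation}
All the quantities below are formal series in the coupling. The letters $C,c$
denote positive constants, and $\poly(n)$ a polynomially bounded factor.

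Let $K(p^2)$ be the cut-off function of the hard modes, when the ultraviolet
cut-off is removed. We assume that it is twice continuously differentiable, with
\begin{equation}\label{K}
0\le K\le1~,\qquad 1-K\le\frac{C}{1+p^2}~,\qquad
|\partial_L^{\,i}K|\le C\min(1,p^2)\quad(i=0,1,2).
\end{equation}
Examples are $1-e^{-p^2}$ and $p^2/(1+p^2)$.

Let $G$ and $G_H$ be the complete and the hard propagator, divided by the free
massless superpropagator. The HS scheme of \cite{PRR} is defined by
\begin{equation}\label{HS}
G_H^{-1}=K^{-1}-1+z_H~,\quad z_H=z_0-\Sigma[G_H]~,\quad z_H(0)=1~,\quad
G^{-1}=z_0-\Sigma[G].
\end{equation}
Here $\Sigma$ is the sum of the skeleton self-energy graphs, $z_0$ is the bare
wave-function constant, and $-z_H$ is the function $F^{\L_R}$ of \cite{PRR}.
The vertex has no counterterm. In the MOM scheme the condition $z_H(0)=1$ is
replaced by $G=1$ at $p^2=1$.

We take as known that the ultraviolet cut-off can be removed order by order.
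The renormalized theory is then determined by the differences of self-energies
in which $z_0$ cancels. We shall see that these are absolutely convergent
integrals.

For a series $f=\sum f_ka^k$ define
\begin{equation}
{\cal R}[f]=\limsup_{k\to\infty}\left(|f_k|/k!\right)^{1/k},
\end{equation}
the inverse of the radius of convergence of its Borel transform. Write
$G=\sum G_k(L)a^k$. We shall prove that, for every cut-off satisfying (\ref{K})
and every $L_1<L_2$, in the HS scheme
\begin{equation}\label{main1}
\limsup_{k\to\infty}\Big(\frac1{k!}\max_{L_1\le L\le L_2}|G_k(L)|\Big)^{1/k}
=\frac32~,
\end{equation}
and that
\begin{equation}\label{main2}
{\cal R}[\gamma_{HS}]\le\frac32~,\qquad {\cal R}[\gamma_{MOM}]=\frac32~.
\end{equation}
Since $\beta=3g\gamma$ in both schemes, (\ref{main2}) applies also to the beta
functions. We shall also see that no formal redefinition of the coupling and of
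the field normalization can bring the left-hand side of (\ref{main1}) below
$3/2$.

The proof goes through the positivity (\ref{pos}), the bound (\ref{V}) on the
skeletons, the majorant equations (\ref{majM}) and (\ref{majH}), and the
singularity (\ref{blow}).

\bigskip

Let us begin with the $D$-algebra. In the chiral representation (see e.g.
\cite{Gra}) a line of momentum $p$, going from a chiral vertex $i$ to an
antichiral vertex $j$, carries the factor
\begin{equation}
\frac1{p^2}\exp(\theta_i\,{\bf p}\,\bar\theta_j)~,\qquad
{\bf p}=p_4+i\vec p\cdot\vec\sigma~,\qquad\det{\bf p}=p^2 .
\end{equation}
An $n$-loop self-energy graph has $n$ vertices of each kind. Join its external
legs by a line $e_0$, which carries back the external momentum $q$. One gets a
closed bipartite graph with $3n$ lines. The original graph is a skeleton exactly
when the closed one cannot be disconnected by cutting fewer than three lines.

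Introduce the $n\times n$ matrix of quaternions
\begin{equation}
M_{ij}=\sum_{e:\,i\to j}{\bf p}_e~.
\end{equation}
By momentum conservation its rows and columns sum to zero.

Projecting the external legs on the auxiliary fields sets $\theta=0$ and
$\bar\theta=0$ at the two ends of $e_0$. The remaining Berezin integral is
Gaussian. It gives $N=\det M'$, where $M'$ is obtained by deleting the
corresponding row and column, and is regarded as a complex matrix of order
$2n-2$.

The constant in front is fixed by the purely bosonic terms. In these, $n-1$
lines are auxiliary propagators, each equal to $-1$; in $N$ they correspond to
the products $\prod p_e^2$ over these lines. Thus
$\Sigma[G]=\sum_nx^n\Sigma_n[G,\dots,G]$, with
\begin{equation}\label{Sn}
\Sigma_n[f_1,\dots,f_{3n-1}](q)=c_n\,\E\int d\nu_q\,N\prod_{e\ne e_0}f_e(p_e)~,
\qquad d\nu_q=\prod_{\rm loops}\frac{d^4k}{\pi^2}\prod_{e\ne e_0}\frac1{p_e^2}~,
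\end{equation}
\begin{equation}\label{cn}
c_n=\frac{3n\,(3n)!}{36^n\,n!^2}\le3n\left(\frac34\right)^nn!~.
\end{equation}
Here $\E$ is the average over the $(3n)!$ pairings of the labelled chiral and
antichiral half-lines. The line $e_0$ is the one containing the first chiral
half-line, and the pairings which are not skeletons count as zero. For $n=1$ one
has $c_1=1/2$ and $N=1$, as in \cite{PRR}.

For all real momenta
\begin{equation}\label{pos}
N\ge0 .
\end{equation}
In fact $M'$ commutes with an antilinear map of square $-1$. Its non-real
eigenvalues therefore come in conjugate pairs, and its real ones have even
multiplicity. ($N$ is the Study determinant of $M'$; see \cite{Asl}.)

The same formula contains the non-renormalization theorem. For a correction to
the chiral vertex at zero momentum the rows of the analogous matrix $M'$ sum to
zero, so that the integrand vanishes identically.

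From now on ranks and singular values $\sigma_1\ge\sigma_2\ge\dots$ are counted
over the quaternions. Since $M'$ is a submatrix of $M$,
\begin{equation}\label{Nsing}
N\le\prod_{i<n}\sigma_i(M)^2 .
\end{equation}

\bigskip

Let us derive the power counting, in the multiscale form of \cite{FMRS}. On a
closed skeleton consider the positive measure
$d\mu=N\prod_ep_e^{-2}\prod d^4k/\pi^2$, with $3n$ lines and $n+1$ loops. It is
homogeneous of degree two.

Give each line the scale $j_e=\lfloor\log_2|p_e|\rfloor$. Let ${\cal H}_s$ be the
subgraph formed by all the vertices and by the lines with $j_e\ge s$. Call
clusters its components which are not isolated vertices. If the cluster
${\cal C}$ has $V_{\cal C}$ vertices, put
\begin{equation}
\rho_s=\Big\lfloor\sum_{\cal C}\big(V_{\cal C}/2-1\big)\Big\rfloor .
\end{equation}
Adding a line increases $\rho$ by $0$ or $1$, and for the whole graph
$\rho=n-1$. One has
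\begin{equation}\label{sv}
\sigma_{\rho_s+1}(M)\le9\cdot2^s .
\end{equation}

To see this, take a vector $v$ on the antichiral vertices which is constant on
each component of ${\cal H}_s$. For a chiral vertex $i$ let $\tilde v_i$ be the
value of $v$ on its cluster, or zero if $i$ is isolated; then
$\|\tilde v\|^2\le3\|v\|^2$. Since the rows sum to zero,
\[
(Mv)_i=\sum_{e:\,i\to j}{\bf p}_e(v_j-\tilde v_i).
\]
Only lines with $|p_e|<2^s$ contribute, so that $\|Mv\|\le9\cdot2^s\|v\|$. Hence
the number of singular values above $9\cdot2^s$ is at most $n$ minus the number
of components containing an antichiral vertex. The same holds with the
chiralities exchanged, and the mean of the two bounds is
$\sum_{\cal C}(V_{\cal C}/2-1)$.

Defining $t_i=\max\{s:\rho_s\ge i\}$ we have $\sigma_i\le18\cdot2^{t_i}$. Choose a
spanning tree with maximal scales, and take as loop momenta those of the other
lines. The measure of the region with given scales $j$ is then at most
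$C^nT(j)$, where
\begin{equation}\label{T}
T(j)=\prod_{e\notin{\rm tree}}16^{j_e}\prod_e4^{-j_e}\prod_{i<n}4^{t_i}
=4^{j'}\prod_{s>j'}2^{\omega_s}.
\end{equation}
Here $j'\le j''$ denote the scales of the two lowest lines, and
\begin{equation}
\omega_s=4\,{\rm loops}({\cal H}_s)-2\,{\rm lines}({\cal H}_s)+2\rho_s
\le\sum_{\cal C}(2-X_{\cal C}),
\end{equation}
$X_{\cal C}$ being the number of half-lines at the vertices of ${\cal C}$ which
are not in ${\cal H}_s$.

For $j'<s\le j''$ one line is missing, and $\omega_s=0$. For
$j''<s\le j_{\max}$ all the $X_{\cal C}$ are at least $3$, so that
$\omega_s\le-\frac13\sum X_{\cal C}$; being even, $\omega_s$ is also at most $-2$.

Call range of a vertex the interval between its lowest and its highest scale,
and let $S(j)$ be the sum of the lengths of the ranges. Each vertex whose range
contains both $s-1$ and $s$ contributes to $\sum X_{\cal C}$ at the level $s$.
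Therefore, for $0<r<1$ and for every assignment $j$,
\begin{equation}\label{PC}
T(j)\,4^{r(j_{\max}-j')}\le4^{j''}\,2^{-(1-r)S(j)/3}.
\end{equation}
Up to a common shift, $j$ is determined by its differences at the vertices. The
sum of $2^{-cS}$ over these differences thus costs a constant for each vertex at
which they are allowed to be non-zero.

\bigskip

We now turn this into a sharp bound. Let $P$ and $m$ be the largest and the
smallest $|p_e|$. We claim that, for every $0<r<1$,
\begin{equation}\label{V}
V_n\equiv\E\int_{j''=0}d\mu\,(P/m)^{2r}\qquad\mbox{satisfies}\qquad
\limsup_{n\to\infty}V_n^{1/n}\le2 .
\end{equation}
The proof is a concentration-compactness argument \cite{Lio}. Almost all the
lines lie in a few windows of scales. There the momenta can be put on a finite
lattice, and the sum over graphs becomes a finite-dimensional Gaussian integral.

By (\ref{PC}) the assignments with $S>C_1n$ contribute at most $1$ to $V_n$, if
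$C_1$ is large; we discard them. For the others let $\varphi_s$ be the fraction of
lines with scale $s$, and $H=-\sum\varphi_s\ln\varphi_s$. All the scales satisfy
$|s|\le C_1n$, so there are at most $C^n$ distributions $\varphi$.

Fix $\varphi$, and select at each chiral vertex $i$ the scale $s_i$, among its
three, with the largest $\varphi_s$. Then $\prod\varphi_{s_i}\ge e^{-nH}$, so there
are at most $e^{nH}$ such sequences. As $S\le C_1n$, the chiral half-lines can
receive their scales in at most $C^ne^{nH}$ ways, and likewise the antichiral
ones. A random pairing respects the scales with probability
\[
\frac{\prod_s(3n\varphi_s)!}{(3n)!}\le e^{3n}e^{-3nH}.
\]
The contribution of $\varphi$ is thus at most $C^ne^{-nH}$. We may therefore also
assume $H\le H_0$, with $H_0$ depending only on $r$.

Take small numbers $\eta$ and $\delta$, and call a scale heavy if
$\varphi_s\ge\delta$. There are at most $1/\delta$ heavy scales. The lines with any
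other scale are a fraction at most $\epsilon=H_0/\ln(1/\delta)$ of the total.

For an integer $R$, call windows the maximal intervals of scales within distance
$R$ of a heavy scale. Their length is at most $W=(2R+1)/\delta$. A line is inner if
its scale lies in a window, and outer otherwise. A vertex is regular if its range
lies in a window. It is mixed if its range contains a scale at distance exactly
$R+1$ from the set of heavy scales. Any other vertex has its range in a gap.

The numbers $b(R)$ of mixed vertices satisfy $\sum_Rb(R)\le S+2n\le(C_1+2)n$. Fix
$R_0$ with $3\cdot2^{-R_0}\le\eta$, and $0<\epsilon'\le\epsilon$. Since
$\sum(2R+1)^{-1}$ diverges, there is an $R_1$, independent of $n$, such that for
every remaining assignment some $R\in[R_0,R_1]$ gives
\begin{equation}\label{Wb}
Wb\le\epsilon'n .
\end{equation}
We use this $R$. At most $3\epsilon n$ vertices are then not regular. By $O(b)$ we
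shall mean a quantity bounded by $b+1$ times a constant depending on $\delta$.

Let $j^\flat$ be obtained from $j$ by lowering each inner line to the bottom of its
window. Put $k_e=2^{-j_e^\flat}p_e$ on the inner lines, so that $1\le|k_e|<2^W$.
Let $\A(k)$ be the matrix built like $M$ from the $k_e$, keeping only the rows and
columns of the regular vertices. It has one diagonal block $\A_w$ for each window
$w$. Define
\begin{equation}
D(\A)=\det(\eta^2+\A^\dagger\A)^{1/2}=\prod_i\left(\eta^2+\sigma_i(\A)^2\right),
\end{equation}
with one factor for each column.

Consider a window $w=[s_-,s_+]$ with $n_w$ regular antichiral vertices; it has
$n_w+O(b)$ regular chiral vertices and $3n_w+O(b)$ lines. Every cluster of
${\cal H}_{s_-}$ or of ${\cal H}_{s_++1}$, unless it is the whole graph, contains a
mixed vertex. Hence in going from ${\cal H}_{s_++1}$ to ${\cal H}_{s_-}$ both $\rho$
and the number of loops increase by $n_w+O(b)$.

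Set to zero the rows and columns of the mixed vertices; this changes $M$ by a
matrix of rank at most $b$. What remains is a direct sum of three blocks, made of
the lines above, inside and below $w$. The upper block has rank at most
$\rho_{s_++1}$, by the proof of (\ref{sv}), in which the terms with low lines are
now absent. In units of $2^{s_-}$ the middle block is $\A_w$. The lower block has
norm at most $3$, and at most $l_w$ singular values above $\eta$, where $l_w$
counts the lines with $s_--R_0\le j_e<s_-$. These scales are not heavy, and they
are different for different windows, so that $\sum l_w\le3\epsilon n$.

The indices with $t_i\in w$ are those with $\rho_{s_++1}<i\le\rho_{s_-}$. For the
first $b$ of them we use $\sigma_i\le18\cdot2^{t_i}$. By Weyl's inequality the other
$\sigma_i$ are bounded by the successive singular values of the sum of the middle
and lower blocks. Since every factor of $D(\A_w)$ is at least $\eta^2$,
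\begin{equation}\label{Nw}
\prod_{t_i\in w}\left(2^{-s_-}\sigma_i\right)^2\le
(2^W/\eta)^{O(b)}\,(3/\eta)^{2l_w}\,D(\A_w).
\end{equation}
For these indices the number $t_i$ computed from $j^\flat$ is $s_-$. For the
remaining ones, which are at most $3\epsilon n$, it is unchanged, and we keep the
bound $18\cdot2^{t_i}$.

Now fix $R$, the types of the vertices and of the lines, and $j^\flat$. Choose a
tree which is maximal for $j^\flat$, and integrate the loop momenta from the highest
scale downwards. At fixed lower momenta, the $k_e$ in a window run over a translate
of the space of circulations of ${\cal H}_{s_-}$ with ${\cal H}_{s_++1}$ contracted.
They are conserved at the regular vertices.

We use the following consequence of the total unimodularity of incidence matrices
\cite{Sch}. A real flow, conserved at some of the vertices, can be rounded to an
integer flow conserved at the same vertices, changing each line by at most $1$.
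Put $h=\eta^2$. Applying the rounding componentwise and periodically, we cut the
space of circulations into cells, one for each circulation with values in
$h\mathbb Z^4$, each of volume $h^4$ per loop. Then we round the translation as
well. Different cells are thus sent to different lattice flows $\xi$, conserved at
the regular vertices, with $|k_e-\xi_e|\le4h$. On a cell
\[
\|\A(k)-\A(\xi)\|\le12h~,\qquad
D(\A(k))\prod k_e^{-2}\le e^{C\eta n}D(\A(\xi))\prod\xi_e^{-2}.
\]

Let $n_+$ and $n_-$ be the numbers of regular chiral and antichiral vertices. By
(\ref{Nsing}) and (\ref{Nw}), the measure of the region considered is at most
$\Theta\,T(j^\flat)\,\Xi$, where
\begin{equation}
\Theta=e^{C\eta n}(C/\eta)^{C\epsilon n}(2^W/\eta)^{O(b)},\qquad
\Xi=\Big(\frac{h^4}{\pi^2}\Big)^{n_-}\sum_\xi D(\A(\xi))\prod_{e\ {\rm inner}}\xi_e^{-2}.
\end{equation}
The sum runs over all the lattice flows on the inner lines which are conserved at
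the regular vertices and have $\frac12\le|\xi_e|\le2^{W+1}$.

The quantity $\Xi$ does not depend on $j^\flat$. Moreover $j^\flat$ has no
differences at the regular vertices, and it differs from $j$ by less than $W$. By
(\ref{PC}) the sum over $j^\flat$ of $T(j^\flat)$, with the weight $(P/m)^{2r}$, is
at most $C^{W+\epsilon n}$. The types of the vertices and half-lines can be chosen
in at most $(C/\epsilon)^{C\epsilon n}$ ways.

It remains to average $\Xi$ over the $I!$ pairings of the inner half-lines, where
$I=3n_\pm+O(b)$. Since $\Xi\ge0$ we may drop the skeleton condition. Up to a phase
and to the factor $\eta^{n_--n_+}$, $D(\A)$ is the Berezin integral of
\[
\exp\Big(\theta\A\bar\theta+\eta\sum\theta_i^2\pm\eta\sum\bar\theta_j^2\Big),
\]
for a suitable sign. This follows by integrating first over $\theta$ and using
${\bf p}^T\sigma_2=\sigma_2{\bf p}^\dagger$.

Introduce a Gaussian superfield $\phi(\xi)/|\xi|+\theta\psi(\xi)+\theta^2F(\xi)$ on
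the finite set of lattice momenta. Up to phases, $\phi$ and $F$ are standard complex
Gaussian variables. A regular vertex corresponds to $U_B+U_F$, where $U_F$ is of the
form $\phi\psi\psi$ and
\begin{equation}
U_B=\frac{h^2}{\pi}\sum_{\xi_1+\xi_2+\xi_3=0}
\Big(3F(\xi_1)+\eta\frac{\phi(\xi_1)}{|\xi_1|}\Big)
\frac{\phi(\xi_2)\phi(\xi_3)}{|\xi_2||\xi_3|}~.
\end{equation}
An inner half-line at a mixed vertex corresponds to
$\Upsilon=\sum\phi(\xi)/|\xi|$. By Wick's theorem the sum of $\Xi$ over the pairings
is $\eta^{O(b)}$ times the modulus of the expectation of
\[
(U_B+U_F)^{n_+}\,\Upsilon^{I-3n_+}\;(\bar U_B+\bar U_F)^{n_-}\,\bar\Upsilon^{I-3n_-}.
\]

The number of modes is bounded independently of $n$. Only a bounded power of $U_F$
can therefore occur, and the fermions contribute a factor $\poly(n)$. For a
homogeneous polynomial of degree $d$ in a fixed number of complex Gaussian
variables, the mean square is at most $\poly(d)\,d!$ times the squared maximum on
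the unit sphere. By the Schwarz inequality the average of $\Xi$ is then at most
\begin{equation}
\poly(n)\,(2^W/\eta)^{O(b)}\max(1,u_B)^{2n},\qquad
u_B=\max_{\|\phi\|^2+\|F\|^2=1}|U_B| .
\end{equation}

Let $f$ and $\tilde F$ be the functions on the torus of side $2\pi/h$ with
orthonormal Fourier coefficients $\phi(\xi)/|\xi|$ and $F(\xi)$. Then
\[
U_B=4\pi\int(3\tilde Ff^2+\eta f^3)~,\qquad
\|\nabla f\|_2=\|\phi\|~,\qquad\|f\|_2\le2\|\phi\| .
\]
The Sobolev inequality of Aubin \cite{Aub}, rescaled to this torus, states that for
every $\epsilon''>0$ there is a $C$ independent of $h$ such that
\[
\|f\|_4^2\le\Big(\sqrt{3/32\pi^2}+\epsilon''\Big)\|\nabla f\|_2^2+Ch^2\|f\|_2^2 .
\]
The maximum of $\|F\|^2\|\phi\|^4$ on the sphere is $4/27$. Thus for $\eta\to0$,
uniformly in $W$,
\begin{equation}
u_B^2\le(12\pi)^2\,\frac3{32\pi^2}\,\frac4{27}+o(1)=2+o(1).
\end{equation}
Choose first $\eta$ small, then $\delta$ so that $\epsilon\ln(C/\epsilon\eta)$ is
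small, and finally $\epsilon'$ in (\ref{Wb}). All the other factors then have an
arbitrarily small exponential rate, and (\ref{V}) follows.

\bigskip

Let us transfer this bound to a fixed external momentum $q$. From now on $m$ is the
smallest internal momentum, and $P$ the largest among $|q|$ and the internal
momenta. The symbol $A_n$ stands for any positive sequence, independent of the
momenta, with ${\cal R}[\sum A_nx^n]\le3/2$; it may depend on the exponents.

Route $q$ along a path in the graph, and let $\bar N$ be the maximum of $N$ when $q$
is varied in a ball of radius $m/8n$. Since $N$ is a non-negative polynomial in $q$
of degree at most $2n$, the inequalities of Nikolskii and Markov bound $\bar N$ by
$\poly(n)$ times the mean of $N$ on the ball, and give
$|\nabla_q^iN|\le\poly(n)\,m^{-i}\bar N$ for $i\le2$. Write
$\langle f\rangle_{n,q}=c_n\E\int d\nu_q\,\bar Nf$. For all $q$, all $m_0>0$ and
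$r<1$,
\begin{equation}\label{shell}
\left\langle(P/m)^{2r}\,{\bf 1}(m_0\le m<2m_0)\right\rangle_{n,q}\le A_n .
\end{equation}

Indeed, on the ball the product of the propagators changes by a bounded factor. The
left-hand side is thus at most $\poly(n)\,c_nm_0^{-4}$ times the average integral of
$p_{e_0}^2(P/m)^{2r}d\mu$, over the region with $|p_{e_0}+q|\le m_0/4$ and smallest
internal momentum between $m_0/2$ and $4m_0$. If $|q|\le4m_0$, two lines have
momenta below $5m_0$, and by homogeneity this integral is at most $Cm_0^4V_n$. If
$|q|>4m_0$, the region has at least $c(|q|/m_0)^4$ disjoint images under rotations
and dilatations by factors in $[1,2]$. In all of them two lines have momenta below
$C|q|$, so the integral is at most $C(m_0/|q|)^4|q|^4V_n$. Using (\ref{cn}) and
(\ref{V}) we get (\ref{shell}).

Next consider the overall subtraction. For a product $f=\prod f_e(p_e^2)$ let
$|f|_2$ be the sum of the moduli of $f$ and of its first and second derivatives with
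respect to the $L_e=\ln p_e^2$. Then
\begin{equation}\label{sub}
\left|q^2\partial_{q^2}\Sigma_n[f](q)\right|\le
\poly(n)\left\langle\min(1,q^2/m^2)\,|f|_2\right\rangle_{n,q}.
\end{equation}
To prove it, split the integrand with the factors $\chi$ and $1-\chi$, where
$\chi=\chi(q_0^2\sum p_e^{-2})$ is smooth, equal to $1$ on $[0,1]$ and to $0$ beyond
$2$. We set $q_0=|q|$ after differentiating. Both parts are functions of $q^2$.

In the first part $m^2\ge q^2/2$. There we write $\partial_{q^2}$ as half the second
derivative in a direction orthogonal to $q$; each derivative of the integrand costs
$\poly(n)/m$. In the second part $m^2\le3nq^2$. There scale invariance turns
$q^2\partial_{q^2}$ into $\sum\partial_{L_e}$, acting on $(1-\chi)f$. This gives
(\ref{sub}).

\bigskip

In order to sum the logarithms we need some standard facts on the class $\G$ of the
series with ${\cal R}\le3/2$ (cf. \cite{Sau}). For $t_*<2/3$ and $\tau>0$ put
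\begin{equation}
\|f\|=|f_0|+\sum_{k\ge1}|f_k|\int_0^{t_*}dt\,e^{-\tau t}\frac{t^{k-1}}{(k-1)!}~.
\end{equation}
A series is in $\G$ exactly when this norm is finite for all $t_*<2/3$. The norm is
submultiplicative, and the operator $x^2\partial_x$ has norm at most $t_*$. If
$f\in\G$ and $f_0=0$, then $\|f\|\to0$ for $\tau\to\infty$.

It follows that $\G$ is closed under products and under substitution into analytic
functions. It is clearly closed under differentiation, integration and division by
$x$, when this gives a power series. A change of variable $1/x\to1/x+\zeta(x)$, with
$\zeta\in\G$, is the bounded operator $\sum\zeta^k(-x^2\partial_x)^k/k!$. Its inverse
is of the same kind, by the Lagrange formula. All this remains true with any other
positive number in place of $3/2$.

We write $f\ll F$ when $|f_k|\le F_k$ for all $k$, and $|f|$ for the series with
coefficients $|f_k|$.

From now on $x$ is the coupling of the MOM scheme. Put $y=x^{1/3}G_{MOM}$ and
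$\Sigma[y]=\sum_n\Sigma_n[y,\dots,y]$. The Schwinger-Dyson equation becomes
\begin{equation}\label{SD}
\partial_L\,y^{-1}=-\partial_L\Sigma[y]~,\qquad y(0)=x^{1/3}.
\end{equation}
The first equation contains neither $x$ nor a scale, and the solution is unique
order by order. A translation of $L$ is therefore equivalent to a change of $x$:
\begin{equation}\label{RG}
y(L)=e^{-3L\kappa x\partial_x}x^{1/3},\qquad
\kappa=-\gamma_{MOM}=\frac x2\left(1+\vartheta(x)\right).
\end{equation}
The two-loop result \cite{AG,PRR} is $\vartheta=x+O(x^2)$.

Let $\D=3|\kappa|x\partial_x$. This is a derivation with non-negative coefficients.
For $f=\prod y(L_e)$ we have therefore
\[
|f|_2\ll(1+\D)^2e^{\Delta\D}x^{n-1/3},\qquad\Delta=\max|L_e| .
\]
At $|q|=1$ one has $e^\Delta\le(P/m)^2\max(1,m^2)$. Summing (\ref{shell}) over dyadic
$m_0$, with an exponent between $r$ and $1$, gives
\begin{equation}\label{mom}
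\left\langle\min(1,m^{-2})\,e^{r\Delta}\right\rangle_{n,1}\le A_n .
\end{equation}
The same average of $\Delta^k/k!$ is then at most $A_nr^{-k}$. At $L=0$ the
left-hand side of (\ref{SD}) is $\kappa x^{-1/3}$. Using (\ref{sub}) and dividing by
$x^{2/3}$ we get
\begin{equation}\label{majM}
\vartheta\ll\sum_{(n,k)\ne(1,0)}A_n\,{\cal O}^kx^{n-1},\qquad
{\cal O}=\frac{x^{-2/3}\D\,x^{2/3}}{r}
=\frac{3}{2r}(1+|\vartheta|)\Big(x^2\partial_x+\frac23x\Big).
\end{equation}

Given $t_*<2/3$, choose $r<1$ and $\epsilon>0$ with $3t_*(1+\epsilon)<2r$. If
$\|\vartheta\|\le\epsilon$ and $\tau$ is large, $\|{\cal O}\|$ stays below a constant
smaller than $1$. Moreover ${\cal O}1$ and $\sum_{n\ge2}A_nx^{n-1}$ have small norm,
so that the right-hand side of (\ref{majM}) has norm at most $\epsilon$. Each of its
coefficients involves only lower coefficients of $\vartheta$. By induction on the
order $\|\vartheta\|\le\epsilon$, and hence $\kappa\in\G$.

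\bigskip

We now pass to the HS scheme, whose coupling we call $x_H$. Put $y_H=x_H^{1/3}G_H$,
and recall that the complete propagator satisfies $x_H^{1/3}G=y$. With
$\lambda=\lambda(q)=\ln(1+q^2)$ define
\[
d(q)=x_H^{-1/3}z_H(q)-y(\lambda)^{-1},\qquad y_0(q)=K\,y(\lambda).
\]
Let $q'$ be a momentum with $q'^2=1+q^2$. Equations (\ref{HS}) become
\begin{equation}\label{yH}
y_H=\frac{y_0}{1+y(\lambda)\,\Psi}~,\qquad
\Psi=K\,d(q)+(1-K)\left[d(0)+y(0)^{-1}-y(\lambda)^{-1}\right],
\end{equation}
\begin{equation}\label{d}
d(q)=\big(\Sigma[y]-\Sigma[y_0]\big)(q')+\big(\Sigma[y_0](q')-\Sigma[y_0](q)\big)
+\big(\Sigma[y_0]-\Sigma[y_H]\big)(q).
\end{equation}
They determine $d$ recursively as $x^{2/3}$ times a power series in $x$.

Fix $0<r<\alpha<1$. The estimate that we need is
\begin{equation}\label{key}
\left\langle\min(1,m)\,(1+m^2)^{-\alpha}(1+P^2)^r\right\rangle_{n,q}
\le A_n(1+q^2)^{r-\alpha}.
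\end{equation}
For $|q|\ge1$ it holds also with $\max(1,m^{-2r})$ in place of $\min(1,m)$. In fact,
let $Q=\max(1,|q|)$ and $\alpha<r'<1$. If $Q=1$ and $m<1$, the integrand is at most
$Cm(P/m)^{2r}$; in all the other cases it is at most $Cm^{-2\alpha}P^{2r}$. Since
$P\ge\max(m,|q|)$, it is always bounded by
\[
C\,Q^{2(r-\alpha)}\,(P/m)^{2r'}\min(m/Q,Q/m)^c ,
\]
and one can sum (\ref{shell}) over dyadic $m_0$.

Write $f\prec F$ if $f(q)\ll(1+q^2)^{-\alpha}e^{\lambda(q)\D}F$ for all $q$. Suppose
that $d\prec x^{2/3}E$ up to some order. From (\ref{RG}) we have
$y(\lambda)^{-1}-y(0)^{-1}\ll\lambda\,e^{\lambda\D}|\kappa|x^{-1/3}$. Then (\ref{K}) and
(\ref{yH}) give
\begin{equation}
(y_H-y_0)/K\prec x^{1/3}(U-1)~,\qquad U=\left(1-CxE-C|\kappa|\right)^{-1}.
\end{equation}
Consider the $n$-loop part of the three terms in (\ref{d}).

In the third term every product contains at least one factor $y_H-y_0$, and the
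softest line carries a factor $K\le C\min(1,m^2)$. The difference of the products is
majorized by
\[
C\min(1,m)(1+m^2)^{-\alpha}\,e^{\lambda(P)\D}\,x^{n-1/3}(U^{3n-1}-1).
\]

In the first term put $\Delta=\lambda(P)+\ln\max(1,m^{-2})$. On each line $y$ and $y_0$
are majorized by $e^{\Delta\D}x^{1/3}$, and their difference by
$C(1+p^2)^{-1}(1+\D)e^{\Delta\D}x^{1/3}$. The difference of the products is thus
majorized by
\[
Cn\,(1+m^2)^{-\alpha}(1+\D)\,e^{\Delta\D}x^{n-1/3}.
\]

The second term is the integral of $\partial_s\Sigma[y_0]$ over the squared external
momentum $s$, from $q^2$ to $q^2+1$. By (\ref{sub}) and (\ref{K}), $\partial_s\Sigma_n$
is majorized by the average of
\[
\poly(n)\max(1,s^{-1/2})\min(1,m)(1+m^2)^{-\alpha}\,(1+\D)^2e^{\lambda(P)\D}x^{n-1/3},
\]
and $s^{-1/2}$ is integrable at the origin.

In each case we factor out $e^{\lambda(q)\D}$. The remaining exponent is non-negative,
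and its moments are bounded by (\ref{key}), as was done after (\ref{mom}). By induction
on the order, $d\prec x^{2/3}E$, where $E$ solves
\begin{equation}\label{majH}
E=\sum_{n\ge1}\sum_{k\ge0}A_n\,{\cal O}^k\,x^{n-1}U^{3n-1}.
\end{equation}

Let $t_*<2r/3$ and take $\tau$ large, so that $\|{\cal O}\|$ stays below a constant smaller
than $1$. On any fixed ball $\|E\|\le E_*$ one has $\|U-1\|\to0$ for $\tau\to\infty$. The
norm of the right-hand side is then bounded by a constant independent of $E_*$. Taking
$E_*$ equal to this constant, the induction on the order gives $\|E\|\le E_*$. Since $r$ can
be taken arbitrarily close to $1$,
\begin{equation}\label{xH}
x_H=x\left(1+x^{1/3}d(0)\right)^{-3}=x+O(x^2)\in\G .
\end{equation}

When $\L_R$ is varied at fixed $y$, the coupling $x$ runs according to (\ref{RG}), and $x_H$
remains the same function of $x$. The relation $G=x_H^{-1/3}y$ then gives $\beta=3g\gamma$, as
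in \cite{PRR}, with
\begin{equation}
\gamma_{HS}=-\kappa(x)\,\frac{d\ln x_H}{d\ln x}~.
\end{equation}
By (\ref{xH}) this is in $\G$, also as a series in $x_H$. Furthermore
$x^{-1/3}y(L)\ll\exp(|L|x^{-1/3}\D x^{1/3})\,1$, and the exponent is a bounded operator. All the
upper bounds in (\ref{main1}) and (\ref{main2}) are thus proved.

\bigskip

Let us prove the lower bounds. It is convenient to use a coupling $w$ with a two-loop exact
flow, defined by
\begin{equation}
\frac1w+\ln w=\frac1x+\ln x-\int_0^xdx\Big[\frac1{x^2(1+\vartheta)}-\frac1{x^2}+\frac1x\Big].
\end{equation}
The integrand is a power series, because $\vartheta=x+O(x^2)$. The difference $1/w-1/x$ is an
analytic function of $x$ and of the integral, so that this change of variable preserves $\G$.
It turns $3\kappa x\partial_x$ into
\[
\partial=\frac32\,\frac{w^2}{1-w}\,\partial_w .
\]

We use the modified Borel transform of \cite{BYZ}, that is the inverse Laplace transform with
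respect to $1/w+\ln w$, taken term by term. For $k>0$ Hankel's formula gives
\begin{equation}
\widehat{w^k}(t)=\frac{k\,t^{k+t-1}}{\Gamma(k+t+1)}>0 .
\end{equation}
Products become convolutions, and $\partial$ becomes the multiplication by $u=3t/2$. The series
\[
Y=x^{1/3}\in w^{1/3}\G~,\qquad\Pi=\kappa x^{-1/3}\in w^{2/3}\G
\]
have transforms which converge absolutely, and are continuous, for $0<t<2/3$. By (\ref{RG}) the
transform of $y(L)$ is $(p^2)^{-u}\hat Y(t)$.

For $u<1$ equation (\ref{SD}) can be transformed under the sum and the integrals. Indeed,
replacing $Y$ by $|Y|$ and $-L_e$ by $|L_e|$, and using (\ref{sub}) and (\ref{mom}), one obtains as
a majorant the transform of $\sum A_n|Y|^{3n-1}$, which belongs to $w^{2/3}\G$.

Each line now carries a power $(p_e^2)^{-u_e}$, with $u_e=3t_e/2\ge0$ and $\sum u_e=u$. Their
product is at most $m^{-2u}$. By (\ref{shell}), for $0<u<1$ the integral (\ref{Sn}) converges
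without any subtraction. It equals $(q^2)^{-u}J_n(\{u_e\})$, and $J_n\ge0$ by (\ref{pos}).
Therefore
\begin{equation}\label{B1}
\hat\Pi(t)=u\sum_n\int\prod_{e=1}^{3n-1}\left[dt_e\,\hat Y(t_e)\right]
\delta\Big(t-\sum t_e\Big)\,J_n(\{u_e\}).
\end{equation}
On the other hand the identity $\partial Y=\kappa x^{1/3}=Y^2\Pi$ gives
\begin{equation}\label{B2}
u\,\hat Y=\hat Y*\hat Y*\hat\Pi .
\end{equation}

It follows that $\hat Y$ and $\hat\Pi$ are positive on the whole interval $0<t<2/3$. In fact
$\hat Y\sim t^{-2/3}/\Gamma(1/3)$ for small $t$. If $t_0$ were its first zero, (\ref{B1}) would give
$\hat\Pi>0$ on $(0,t_0]$, and then (\ref{B2}) would give $\hat Y(t_0)>0$.

For $1/3\le t<2/3$ restrict the three arguments in (\ref{B2}) to the compact interval
$[t/4,t/2]\subset[1/12,1/3]$. This shows that $\hat Y\ge c>0$ on all of $(0,2/3)$.

Every term of (\ref{B1}) is now non-negative, and we may keep only the one-loop skeleton. At
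$|q|=1$ the region $|k|<1/2$ gives
\[
J_1(u_1,u_2)=\frac12\int\frac{d^4k}{\pi^2}\,\frac1{(k^2)^{1+u_1}\,((q-k)^2)^{1+u_2}}
\ge\frac c{1-u_1}~.
\]
Hence
\begin{equation}\label{blow}
\hat\Pi(t)\ge c\,u\ln\frac1{1-u}\longrightarrow\infty\qquad\mbox{for}\quad t\to\frac23~.
\end{equation}
If ${\cal R}[\kappa]$ were smaller than $3/2$, the same would be true of $w^{-2/3}\Pi$ as a series in
$w$, and $\hat\Pi$ would be continuous at $t=2/3$. This proves ${\cal R}[\gamma_{MOM}]=3/2$.

Finally, consider any scheme obtained from the MOM scheme by formal redefinitions
$x\to x+O(x^2)$ and $G\to(1+O(x))G$. Suppose that in it the left-hand side of (\ref{main1}) is smaller
than $3/2$. Since $G_k(L)$ is a polynomial of degree at most $k$, by Markov's inequality $G$,
$\partial_LG$ and $\partial_L^2G$, at a point of the interval, all have ${\cal R}<3/2$.

Put $v=-2\partial_L\ln G$, which is equal to the coupling at lowest order. Eliminating the coupling we
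get $\partial_Lv=B(v)=-\frac32v^2+\dots$, with ${\cal R}[B]<3/2$. Now $v=2\kappa(\bar x)$, where
$\bar x=y(L)^3$ satisfies $\partial_L\bar x=-\frac32v\bar x$. Thus
\[
\frac{d\ln\bar x}{dv}=-\frac{3v}{2B(v)}~.
\]
Integrating and inverting we would get ${\cal R}[\kappa]<3/2$, which is false. The left-hand side of
(\ref{main1}) is therefore at least $3/2$ in every such scheme, and in particular in the HS scheme.
This completes the proof of (\ref{main1}) and (\ref{main2}).

\bigskip

Let us comment on the value $2/3$. In the bound on the skeletons it comes from the Sobolev constant,
that is from the action of the instanton. In (\ref{majM}) and (\ref{blow}) it comes from the one-loop
beta function, which fixes the position of the first renormalons. The two numbers coincide in this
model. This is why the radius found in the one-loop truncation \cite{BS,BC} survives the inclusion of
all the skeletons.

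The singularity (\ref{blow}) lies in the direction of negative $a$, so it is not by itself an
obstruction to Borel summation at physical coupling. We have not proved the existence of the
ultraviolet renormalon expected on the positive axis, nor determined the nature of the singularity
beyond the lower bound (\ref{blow}).

For the HS beta function we have obtained only the upper bound in (\ref{main2}). A beta function can
be made convergent by a divergent redefinition of the coupling, so that equality would require a
separate argument. The divergence (\ref{main1}) of the propagator, on the contrary, cannot be removed
in this way.

\end{document}
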